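\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Inverse Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ND}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bndry}{\partial\Omega}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[No spurious local minima in EIT]{Absence of spurious local minima for partial-boundary data in electrical impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In electrical impedance tomography the conductivity is usually computed by a least-squares fit of boundary measurements. The misfit is not convex and is widely expected to have spurious local minima. We prove that it has none: every critical point with nonzero residual is a saddle point of infinite Morse index. This holds for finitely or infinitely many measurements on any open part of the boundary, both in the continuum model and in the complete electrode model. It covers all bounded measurable conductivities in two dimensions, and conductivities that are Lipschitz near the electrodes in higher dimensions. Whenever the data determine the conductivity, the true conductivity is therefore the only local minimizer. In two dimensions we also show that local minimizers of discretized and regularized problems with noisy data fit the exact data in the limit, provided only that they stay bounded above and below.
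\end{abstract}
\maketitle

\section{Introduction}
Electrical impedance tomography (EIT) forms an image of the conductivity of a body from currents and voltages at electrodes, which in practice cover only part of its surface. Most images are computed by adjusting a candidate conductivity until its voltages match the measured ones. The function being minimized is not convex. The risk of ending in a wrong local minimum is a standard reason for developing direct methods, such as the partial-boundary D-bar method of Hauptmann, Santacesaria and Siltanen \cite{HSS}.

In this work we show that there are no wrong local minima, as soon as the conductivity may vary freely in some small open set.\smallskip

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain and $\Gamma\subset\bndry$ its accessible part. A current $f$ with zero mean, supported in $\overline\Gamma$, produces a potential $u$ through
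\begin{equation}\label{eq:cond}
\nabla\cdot\sigma\nabla u=0\ \text{ in }\Omega,\qquad \nu\cdot\sigma\nabla u=f\ \text{ on }\bndry .
\end{equation}
The voltages on $\Gamma$ define the local Neumann-to-Dirichlet map (ND map) $\ND_\sigma$. A device records a vector $M\ND_\sigma$ of linear functionals of this map. Given data $y$, one minimizes
\begin{equation}\label{eq:J}
J_y(\sigma)=\tfrac12\|M\ND_\sigma-y\|^2 .
\end{equation}
Our main result, Theorem \ref{thm:main}, is the implication
\begin{equation}\label{eq:intro}
J_y'(\sigma)=0\quad\text{and}\quad J_y''(\sigma)\ge0\qquad\Longrightarrow\qquad M\ND_\sigma=y .
\end{equation}
For $n=2$ it holds for every bounded measurable $\sigma$ with a positive lower bound. For $n\ge3$ we also need $\sigma$ to be Lipschitz near $\Gamma$, and the variations are taken there. Neither $\sigma$ nor the true conductivity is assumed to be close to a known one.

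Computations use a mesh, a penalty term and noisy data $y_k$. Let $\sigma_k$ be \emph{any} local minimizers of such problems, with mesh size, penalty and noise tending to zero. Theorem \ref{thm:discrete} shows that in two dimensions
\begin{equation}\label{eq:intro2}
\sup_k\|\log\sigma_k\|_{L^\infty}<\infty\qquad\Longrightarrow\qquad M\ND_{\sigma_k}\to y .
\end{equation}
No compactness of the sequence in a strong topology is assumed.

The reason behind \eqref{eq:intro} is the following. The Hessian of $J_y$ is the sum of the nonnegative Gauss--Newton term and a term that is linear in the residual. The first term is strongly smoothing, which is the familiar ill-posedness of EIT. The second term has finite order, so it dominates on oscillating perturbations. At a critical point its leading symbol turns out to be a nonconstant spherical harmonic times a power of the frequency. Such a symbol changes sign. Thus ill-posedness is what removes the local minima.

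The theory of Calder\'on's problem \cite{Calderon} identifies the \emph{global} minimizers of \eqref{eq:J}. For full-boundary data, uniqueness holds for bounded measurable conductivities in the plane \cite{AP,ALP} and for Lipschitz conductivities in higher dimensions \cite{SU,CR}. Results for partial-boundary data in the plane include \cite{IUY,HPS}. Recent preprints announce uniqueness from one boundary patch for smooth metrics, and nonuniqueness for bounded measurable conductivities in three dimensions \cite{OA1,OA2}. None of these results addresses local minimizers, and the proof of \eqref{eq:intro} does not use them.

Among reconstruction algorithms, direct methods avoid minimization altogether. The D-bar method is a proven regularization strategy for full-boundary data \cite{KLMS}. A linearized version for partial-boundary data, with error estimates in terms of the missing arc, is the subject of \cite{HSS}.

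For indirect methods the guarantees have been local, or have required a different problem to be solved. Newton-type methods converge locally on suitable finite-dimensional classes \cite{LR}, and the tangential cone condition is known only under additional restrictions \cite{Kindermann}. Global convergence has been obtained by a search for the initial guess \cite{AS}, by convexification \cite{KLZ}, and by a semidefinite reformulation for finitely many unknowns \cite{Harrach}. The closest work on the least-squares functional itself is \cite{APP}. It treats radial piecewise constant conductivities, and excludes spurious critical points for two unknowns and, under a numerically verifiable assumption, for more. For finitely many point electrodes, the derivative of the forward map at the unit conductivity is surjective \cite{CHS}, which excludes a spurious critical point there. In our generality spurious critical points do exist. We are not aware of an earlier result of the form \eqref{eq:intro} for general conductivities.

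Testing optimality with fine layers is a classical idea from optimal design, due to Lurie, Murat and Tartar \cite{Lurie,MT}; for its role in EIT see Kohn and Vogelius \cite{KV}. It corresponds to the case $m=0$ of Proposition \ref{prop:model} below. It does not suffice here, because a nonzero residual can be invisible to all laminates. We also use the three-ball dichotomy familiar from Simon's work on singularities \cite{Simon}.

In Section \ref{sec:data} we describe the measurements and differentiate the misfit. Section \ref{sec:hessian} constructs the directions of negative curvature. The main theorems are proved in Section \ref{sec:minimizers}. Section \ref{sec:examples} gives two explicit examples, and Section \ref{sec:conclusion} contains our conclusions.

\textit{Notation.} Positive constants $C,c$ may change from line to line. We write $B_r$ for the ball of radius $r$ about the origin and $\widehat F(\xi)=\int e^{-i\xi\cdot x}F(x)\,dx$.

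\section{Partial-boundary measurements and the data misfit}\label{sec:data}
Let $\Omega\subset\R^n$ be a bounded connected Lipschitz domain and $\Gamma\subset\bndry$ a nonempty open set. A \emph{conductivity} is a measurable symmetric matrix function with $\lambda^{-1}I\le\sigma\le\lambda I$ for some $\lambda\ge1$. We only perturb by scalar factors, so scalar conductivities stay scalar. Matrices are included because they appear as limits in Section \ref{sec:discrete}.

We treat two models together. Each consists of a Hilbert space $V$, a coercive symmetric form $a_\sigma$ on $V$, and a closed subspace $X\subset V^*$ of currents.
\begin{itemize}
\item[\textbf{Continuum}] Here $V=H^1(\Omega)/\R$ and $a_\sigma(u,v)=\int_\Omega\sigma\nabla u\cdot\nabla v$. The currents are the $f\in H^{-1/2}(\bndry)$ with zero mean and support in $\overline\Gamma$.
\item[\textbf{Electrodes}] In the complete electrode model \cite{SCI} we have disjoint nonempty open sets $e_1,\dots,e_L\subset\Gamma$ and contact impedances $z_l>0$. Here $V=(H^1(\Omega)\oplus\R^L)/\R$ and
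\[
a_\sigma\big((u,\mathsf u),(v,\mathsf v)\big)=\int_\Omega\sigma\nabla u\cdot\nabla v+\sum_l\frac1{z_l}\int_{e_l}(u-\mathsf u_l)(v-\mathsf v_l)\,ds .
\]
A current is a vector $f\in\R^L$ with zero sum, acting by $\sum_l f_l\mathsf v_l$.
\end{itemize}
The potential $u_f\in V$ of $f\in X$ is defined by $a_\sigma(u_f,v)=f(v)$ for all $v\in V$. Gradients always refer to the $H^1$ component, which solves $\nabla\cdot\sigma\nabla u_f=0$ in $\Omega$. The ND map is the form
\[
\ND_\sigma(f,g)=g(u_f)=a_\sigma(u_f,u_g).
\]
It belongs to the space $\mathcal B$ of bounded symmetric bilinear forms on $X$, which we identify with self-adjoint operators.

\begin{definition}\label{def:M}
A \emph{measurement} is a linear map $M$ from $\mathcal B$ to a real Hilbert space $\HH$ such that $\|Mb_k\|\to0$ whenever $(b_k)$ is bounded and $b_k(f,g)\to0$ for all $f,g\in X$.
\end{definition}

The basic example is a finite or infinite list of readings,
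\[
Mb=\big(b(f_i,g_i)\big)_i\in\ell^2,\qquad \sum_i\|f_i\|^2\|g_i\|^2<\infty .
\]
This includes every finite protocol, whether or not the driving and the reading electrodes coincide. If $(f_i,g_i)$ runs through all pairs from a suitably weighted complete system, then $M$ is injective and records the whole local ND map.

Let $\HH_0$ be the closure of the range of $M$. \emph{We always assume $y\in\HH_0$.} Exact data have this property. For other data, replacing $y$ by its projection onto $\HH_0$ changes $J_y$ only by a constant.

\begin{problem}
Suppose that no small change of $\sigma$ decreases the misfit \eqref{eq:J}. Does it follow that $M\ND_\sigma=y$?
\end{problem}

\subsection{Unique continuation}
Fix an open set $O\supset\overline\Gamma$ in $\R^n$ such that $\Omega_0=\Omega\cap O$ is connected. For $n=2$ we take $\Omega_0=\Omega$. We call $\sigma$ \emph{admissible} if $n=2$, or if $\sigma$ is locally Lipschitz in $\Omega_0$. Admissibility is used only through the next lemma.

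\begin{lemma}\label{lem:ucp}
Let $\sigma$ be admissible and $x_0\in\Omega_0$. If $\int_{|x-x_0|<r}|\nabla u_f|^2=O(r^N)$ as $r\to0$ for every $N$, then $f=0$.
\end{lemma}
\begin{proof}
By the Poincar\'e inequality, $u_f-u_f(x_0)$ vanishes to infinite order at $x_0$. Strong unique continuation holds for bounded measurable coefficients in the plane \cite{Alessandrini} and for Lipschitz coefficients in any dimension \cite{GL}. Hence $\nabla u_f=0$ in $\Omega_0$.

Take $\chi\in C_c^\infty(O)$ equal to $1$ near $\overline\Gamma$. In the continuum model, $f(v)=f(\chi v)=a_\sigma(u_f,\chi v)=0$ for all $v$. In the electrode model, testing with $(\chi v,0)$ gives $u=\mathsf u_l$ on each $e_l$. Testing with $(0,\mathsf v)$ then gives $f=0$.
\end{proof}

\subsection{Derivatives of the misfit}
For $F\in L^2(\Omega;\R^n)$ let $w_F\in V$ solve $a_\sigma(w_F,v)=\int F\cdot\nabla v$ for all $v$, and put $\Pi(F,G)=a_\sigma(w_F,w_G)$. Then
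\begin{equation}\label{eq:Pi}
\Pi(F,F)=\max_{v\in V}\Big(2\int_\Omega F\cdot\nabla v-a_\sigma(v,v)\Big)\le\lambda\|F\|_{L^2}^2 .
\end{equation}
For a scalar function $\eta\in L^\infty(\Omega)$ define $b_\eta,\pi_\eta\in\mathcal B$ by
\[
b_\eta(f,g)=\int_\Omega\eta\,\sigma\nabla u_f\cdot\nabla u_g,\qquad
\pi_\eta(f,g)=\Pi(\eta\sigma\nabla u_f,\eta\sigma\nabla u_g).
\]
The Neumann series for the inverse of $a_{e^{t\eta}\sigma}$ gives
\begin{equation}\label{eq:expansion}
\ND_{e^{t\eta}\sigma}=\ND_\sigma-t\,b_\eta+t^2\big(\pi_\eta-\tfrac12b_{\eta^2}\big)+O(t^3)
\end{equation}
in $\mathcal B$. The remainder is uniform for bounded $\lambda$ and $\|\eta\|_{L^\infty}$.

Let $\ell(b)=\langle M\ND_\sigma-y,Mb\rangle$. We denote the first two derivatives of $t\mapsto J_y(e^{t\eta}\sigma)$ at $t=0$ by
\begin{equation}\label{eq:derivatives}
J_y'(\sigma)\eta=-\ell(b_\eta),\qquad
J_y''(\sigma)[\eta]=2\ell(\pi_\eta)-\ell(b_{\eta^2})+\|Mb_\eta\|^2 .
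\end{equation}
Since $X$ is separable, Definition \ref{def:M} makes $\ell$ continuous on the unit ball of $\mathcal B$ in the weak operator topology. Therefore
\begin{equation}\label{eq:S}
\ell(b)=\tr(Sb)
\end{equation}
for a self-adjoint trace class operator $S$ on $X$. The residual $M\ND_\sigma-y$ lies in $\HH_0$, so
\begin{equation}\label{eq:Szero}
S=0\quad\Longleftrightarrow\quad M\ND_\sigma=y .
\end{equation}
Diagonalizing $S$ shows that $\ell(b_\eta)=\int\eta\,G$ for some $G\in L^1(\Omega)$. We call $\sigma$ \emph{critical on} a measurable set $U$ if $G=0$ almost everywhere in $U$. For open $U$ this is the same as $J_y'(\sigma)\eta=0$ for all $\eta\in C_c^\infty(U)$.

\section{The Hessian at a critical point}\label{sec:hessian}
We first study the term $\ell(\pi_\eta)$ for the Laplace equation in free space. We then reduce the general case to this one by magnifying a neighbourhood of a Lebesgue point of $\sigma$.

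\subsection{Harmonic potentials}
The free-space counterpart of $\Pi$ is
\[
\Pi_0(F,G)=(2\pi)^{-n}\int_{\R^n}\frac{(\xi\cdot\widehat F)\,\overline{(\xi\cdot\widehat G)}}{|\xi|^2}\,d\xi .
\]
Thus $\Pi_0(F,F)$ is the squared norm of the projection of $F$ onto the curl-free fields in $L^2(\R^n;\R^n)$.

\begin{proposition}[The symbol changes sign]\label{prop:model}
Let $v_1,\dots,v_d$ be harmonic in $B_1$ with linearly independent gradients. Let $(s_{ij})$ be a nonzero real symmetric matrix with $\sum s_{ij}\nabla v_i\cdot\nabla v_j=0$. Then
\[
Q(\varphi)=\sum_{i,j}s_{ij}\,\Pi_0(\varphi\nabla v_i,\varphi\nabla v_j)
\]
is negative definite on subspaces of $C_c^\infty(B_1)$ of arbitrarily large dimension.
\end{proposition}
\begin{proof}
The matrix function
\[
K_{ab}(x,x')=\sum_{i,j}s_{ij}\,\partial_av_i(x)\,\partial_bv_j(x')
\]
is real-analytic and not identically zero. Let $m\ge0$ be the least integer such that, for some $x_1\in B_1$, the Taylor expansion of $z\mapsto K(x_1+z,x_1)$ has a nonzero term $K^0(z)$ of degree $m$. By minimality of $m$,
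\begin{equation}\label{eq:K0}
\rho^{-m}K(x_1+\rho x,\,x_1+\rho x')\to K^0(x-x')\qquad(\rho\to0)
\end{equation}
locally uniformly with all derivatives.

We claim that $K^0=D^2H$ for a homogeneous harmonic polynomial $H$ of even degree $m+2$. From $K(x,x')=K(x',x)^T$ we get $K^0(z)=K^0(-z)^T$. If $m=0$, then $K^0$ is symmetric, and it is traceless by hypothesis. So $H(z)=\frac12K^0z\cdot z$ works.

Let $m\ge1$. The kernel $K$ is curl-free and divergence-free in $x$ with respect to the index $a$, and in $x'$ with respect to $b$. These properties pass to the limit \eqref{eq:K0}. The first curl condition gives $K^0_{ab}=\partial_aG_b$ with $G_b$ homogeneous of degree $m+1$. By the second, $\partial_cG_b-\partial_bG_c$ is constant. It is homogeneous of degree $m\ge1$, hence zero, so $G=\nabla H$ with $H$ homogeneous of degree $m+2$. The divergence condition says that $\Delta H$ is constant, so it vanishes for the same reason. Finally $K^0$ is now symmetric, so $K^0(z)=K^0(-z)$ and $m$ is even. This proves the claim.

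Let $\Theta_{ab}$ be the tempered distribution with Fourier transform $\xi_a\xi_b/|\xi|^2$. It is homogeneous of degree $-n$, and
\[
Q(\varphi)=\sum_{a,b}\iint\Theta_{ab}(x-x')K_{ab}(x,x')\varphi(x)\varphi(x')\,dx\,dx'
\]
in the sense of distributions. For $\varphi\in C_c^\infty(\R^n)$ put $\varphi_\rho=\varphi((\cdot-x_1)/\rho)$. By \eqref{eq:K0},
\begin{equation}\label{eq:Qlimit}
\rho^{-n-m}Q(\varphi_\rho)\to Q^0(\varphi):=(2\pi)^{-n}\langle\mu,|\widehat\varphi|^2\rangle ,
\end{equation}
where $\mu$ is the Fourier transform of $\sum_{a,b}\Theta_{ab}\,\partial_a\partial_bH$.

We compute $\mu$ away from the origin. Choose $g$ with $g''(t)=1/(4t)$, so that
\[
\partial_a\partial_b\,g(|\xi|^2)=\xi_a\xi_b/|\xi|^2+2\delta_{ab}\,g'(|\xi|^2).
\]
Using $\Delta H=0$ and then Euler's identity, we get
\[
\mu=\sum_{a,b}(\partial_a\partial_bH)(i\partial)\,\partial_a\partial_b\,g(|\xi|^2)
=i^m(m+2)(m+1)\,H(\partial)\,g(|\xi|^2).
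\]
Hobson's formula states that $H(\partial)g(|\xi|^2)=2^{m+2}H(\xi)g^{(m+2)}(|\xi|^2)$. It is immediate for $H=(\zeta\cdot z)^{m+2}$ with $\zeta\cdot\zeta=0$, and these polynomials span the harmonic ones. Hence
\begin{equation}\label{eq:symbol}
\mu(\xi)=(-1)^{m/2}\,2^m(m+2)!\;\frac{H(\xi)}{|\xi|^{2m+2}},\qquad\xi\ne0 .
\end{equation}

The polynomial $H$ is nonzero and even, and has mean zero on the sphere. Thus $\mu<0$ on a nonempty open cone that is symmetric about the origin. Given $N$, take an $N$-dimensional space of real Schwartz functions whose Fourier transforms have compact support in this cone. On it $Q^0$ is negative definite. Since $Q^0$ is continuous on the Schwartz space, it is also negative definite on a nearby $N$-dimensional subspace of $C_c^\infty(\R^n)$. Now \eqref{eq:Qlimit} gives the result for small $\rho$.
\end{proof}

\subsection{Potentials near a Lebesgue point}\label{sec:lebesgue}
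In this subsection $0\in\Omega$ is a Lebesgue point of $\sigma$ and $\sigma(0)=I$. As $r\to0$, the bounded functions $\sigma(r\,\cdot)$ tend to $I$ locally in measure. So multiplication by them converges strongly on $L^2$ of any ball. For small $r$ define
\[
E_r:X\to L^2(B_1;\R^n),\qquad (E_rf)(x)=(\nabla u_f)(rx).
\]
Note that $\|E_r\|\le Cr^{-n/2}$.

\begin{lemma}\label{lem:blowup}
Let $r_k\to0$.
\begin{enumerate}[\rm(a)]
\item If $E_{r_k}f_k$ is bounded, then a subsequence converges to the gradient of a harmonic function, weakly in $L^2(B_1)$ and strongly in $L^2(B_\rho)$ for every $\rho<1$.
\item If $F_k\to F$ in $L^2(B_1;\R^n)$, with all fields extended by zero, then
\[
r_k^{-n}\,\Pi\big(F_k(\cdot/r_k),F_k(\cdot/r_k)\big)\to\Pi_0(F,F).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\sigma_k=\sigma(r_k\,\cdot)$.

(a) We have $E_{r_k}f_k=\nabla v_k$, where $\nabla\cdot\sigma_k\nabla v_k=0$ and $v_k$ has mean zero. A subsequence converges to some $v$, weakly in $H^1(B_1)$ and strongly in $L^2(B_1)$. Since $\sigma_k\nabla v_k\rightharpoonup\nabla v$, the limit is harmonic. Caccioppoli's inequality for
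\[
\nabla\cdot\sigma_k\nabla(v_k-v)=\nabla\cdot(I-\sigma_k)\nabla v
\]
gives the strong convergence.

(b) In \eqref{eq:Pi} take $v=r_k\psi(\cdot/r_k)$ with $\psi\in C_c^\infty(\R^n)$. The lower limit is then at least $2\int F\cdot\nabla\psi-\int|\nabla\psi|^2$, and the supremum of this over $\psi$ is $\Pi_0(F,F)$.

For the upper bound let $w_k$ be the maximizer in \eqref{eq:Pi}. The fields $(\nabla w_k)(r_k\,\cdot)$ are bounded in $L^2(\Omega/r_k)$. Along a subsequence they converge locally weakly to a curl-free field $G\in L^2(\R^n;\R^n)$. We use $a_\sigma(w_k,w_k)\ge\int\sigma\nabla w_k\cdot\nabla w_k$ and weak lower semicontinuity. They show that the upper limit is at most $2\int F\cdot G-\int|G|^2\le\Pi_0(F,F)$.
\end{proof}

A rough potential has no Taylor expansion. The next lemma provides a substitute, in which $W_\beta$ plays the role of the terms of order less than $\beta$.

\begin{lemma}\label{lem:jets}
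Let $\beta\in\{\frac12,\frac32,\dots\}$ and
\[
Z_\beta=\{f\in X:\ \|E_rf\|=O(r^\beta)\text{ as }r\to0\}.
\]
Then $Z_\beta$ is closed and $W_\beta=Z_\beta^\perp$ is finite-dimensional. Let $P_\beta$ be the orthogonal projection onto $W_\beta$. For all sufficiently small $r=2^{-j}$,
\begin{align}
\|E_r(1-P_\beta)\|&\le Cr^\beta,\label{eq:jet1}\\
\|E_{2r}w\|&\le2^\beta\|E_rw\|&&(w\in W_\beta),\label{eq:jet2}\\
\|P_\beta f\|&\le Cr^{-\beta}\|E_rf\|&&(f\in X).\label{eq:jet3}
\end{align}
\end{lemma}
\begin{proof}
Put $q_j(f)=2^{j\beta}\|E_{2^{-j}}f\|$. These are seminorms with $q_{j+1}\le Cq_j$. We first show that there is $j_0$ such that, for all $j\ge j_0$ and $f\in X$,
\begin{equation}\label{eq:threeball}
q_{j+1}(f)\ge q_j(f)\quad\Longrightarrow\quad q_{j+2}(f)\ge\tfrac65\,q_{j+1}(f).
\end{equation}
For harmonic $v$ write $p_\rho=\|(\nabla v)(\rho\,\cdot)\|_{L^2(B_1)}$. If \eqref{eq:threeball} failed for infinitely many $j$, Lemma \ref{lem:blowup}(a) would give a harmonic $v$ with
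\[
p_{1/2}=1,\qquad p_1\le2^\beta,\qquad p_{1/4}\le\tfrac65\,2^{-\beta}.
\]
Expansion in spherical harmonics gives $p_\rho^2=\sum_{l\ge0}a_l\rho^{2l}$ with $a_l\ge0$. Since $|l-\beta|\ge\frac12$,
\[
\tfrac{61}{25}\ge4^{-\beta}p_1^2+4^\beta p_{1/4}^2=\sum_la_l4^{-l}\big(4^{l-\beta}+4^{\beta-l}\big)\ge\tfrac52 .
\]
This contradiction proves \eqref{eq:threeball}.

By \eqref{eq:threeball}, the sequence $(q_j(f))_{j\ge j_0}$ is either nonincreasing or eventually grows geometrically. The first alternative characterizes $Z_\beta$. Hence $Z_\beta$ is closed and \eqref{eq:jet1} holds.

Let $W$ be any finite-dimensional subspace of $W_\beta$. The sets $\{q_{j+1}>q_j\}$, $j\ge j_0$, are open, increase with $j$, and cover the unit sphere of $W$. By compactness, for all large $j$,
\begin{equation}\label{eq:W}
q_{j+1}(w)\ge\tfrac65\,q_j(w),\qquad q_j(w)\ge c\|w\|\qquad(w\in W).
\end{equation}
Apply Lemma \ref{lem:blowup}(a) to bases of $W$ that are orthonormal for the norm $\|E_{2^{-j-1}}\cdot\|$. The limit is a space of harmonic gradients, of dimension $\dim W$, on which $p_1\le2^\beta p_{1/2}$. A harmonic gradient with no Taylor terms of degree less than $\beta$ satisfies $p_{1/2}\le2^{-\beta-1/2}p_1$, so it lies in this space only if it is zero. Thus $\dim W$ is at most the dimension of the polynomial vector fields of degree less than $\beta$. Consequently $W_\beta$ is finite-dimensional and \eqref{eq:W} holds for $W=W_\beta$. This gives \eqref{eq:jet2}.

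Finally write $f=w+z$ with $w\in W_\beta$ and $z\in Z_\beta$. For large $j$,
\[
\tfrac65\,q_j(w)\le q_{j+1}(w)\le q_{j+1}(f)+q_j(z)\le q_{j+1}(f)+q_j(f)+q_j(w).
\]
Therefore $c\|w\|\le q_j(w)\le Cq_j(f)$, which is \eqref{eq:jet3}.
\end{proof}

\subsection{Directions of negative curvature}
The following statement concerns an arbitrary trace class functional. It does not refer to a particular misfit.

\begin{proposition}[Negative directions]\label{prop:negative}
Let $\sigma$ be admissible and let $U\subset\Omega_0$ have positive measure. Let $\ell(b)=\tr(Sb)$ with $S\ne0$ self-adjoint and of trace class. Suppose that $\ell(b_\eta)=0$ for all $\eta\in L^\infty$ vanishing outside $U$.

Then for every $A>0$ and $N\ge1$ there is an $N$-dimensional space of bounded functions, vanishing outside $U$, on which
\[
\ell(\pi_\eta)+A\|b_\eta\|^2<0\qquad(\eta\neq0).
\]
If $U$ is open, this space can be chosen in $C_c^\infty(U)$.
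\end{proposition}
\begin{proof}
Choose a point of $U$ that is both a density point of $U$ and a Lebesgue point of $\sigma$. After an affine change of variables and multiplication of $a_\sigma$ by a positive constant, we may assume that this point is $0$ and that $\sigma(0)=I$. Neither operation affects the assertion or Lemma \ref{lem:ucp}. Below, $r\to0$ through negative powers of $2$.

\emph{Step 1: the residual is visible at finite order.} The spaces $Z_\beta$ decrease with $\beta$, and their intersection is $\{0\}$ by Lemma \ref{lem:ucp}. So $P_\beta\to I$ strongly, and we can fix $\beta$ with $P_\beta SP_\beta\ne0$. By \eqref{eq:jet3} we have $P_\beta=L_rE_r$ for operators with $\|L_r\|\le Cr^{-\beta}$. The operator $K_r=E_rSE_r^*$ satisfies $P_\beta SP_\beta=L_rK_rL_r^*$, and hence
\begin{equation}\label{eq:lower}
\|K_r\|\ge cr^{2\beta}.
\end{equation}

\emph{Step 2: passage to harmonic potentials.} Fix a half-integer $\beta'>2\beta+n/2$, and put $W=W_{\beta'}$, $P=P_{\beta'}$ and $d=\dim W$. By \eqref{eq:jet1},
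\[
\|K_r-E_rPSPE_r^*\|_{\tr}\le Cr^{\beta'-n/2}=o(r^{2\beta}).
\]
Let $\kappa_r$ be the Hilbert--Schmidt norm of $E_rPSPE_r^*$. Then $\kappa_r\ge cr^{2\beta}$ by \eqref{eq:lower}.

By \eqref{eq:jet3}, $E_r$ is injective on $W$. Choose a basis $f_1^r,\dots,f_d^r$ of $W$ such that the $E_rf_i^r$ are orthonormal. Then
\[
E_rPSPE_r^*=\kappa_r\sum_{i,j}s_{ij}^r\,E_rf_i^r\otimes E_rf_j^r,\qquad s^r_{ij}=s^r_{ji},\quad\sum_{i,j}(s_{ij}^r)^2=1 .
\]
By \eqref{eq:jet2} the fields $E_{2r}f_i^r$ are bounded. Lemma \ref{lem:blowup}(a) therefore gives a subsequence along which $E_rf_i^r\to\nabla v_i$ strongly in $L^2(B_1)$, with $v_i$ harmonic. We may also assume $s^r_{ij}\to s_{ij}$. The $\nabla v_i$ are orthonormal, $(s_{ij})\ne0$, and
\begin{equation}\label{eq:tracelimit}
\kappa_r^{-1}K_r\to\sum_{i,j}s_{ij}\,\nabla v_i\otimes\nabla v_j\quad\text{in trace norm}.
\end{equation}

For $\varphi\in C_c^\infty(B_1)$ put $\eta_r=1_U\,\varphi(\cdot/r)$. If $U$ is open, then $\eta_r\in C_c^\infty(U)$ for small $r$. The matrix functions $\theta_r=(\eta_r\sigma)(r\,\cdot)$ are bounded and tend to $\varphi I$ in measure. Changing variables gives
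\begin{align}
b_{\eta_r}(f,g)&=r^n\int_{B_1}\theta_rE_rf\cdot E_rg,\label{eq:bscaled}\\
\pi_{\eta_r}(f,g)&=\Pi\big((\theta_rE_rf)(\cdot/r),(\theta_rE_rg)(\cdot/r)\big).\notag
\end{align}
After division by $r^n$, each right-hand side is a uniformly bounded form on $L^2(B_1)$ evaluated at $(E_rf,E_rg)$. These forms converge pointwise, the second by Lemma \ref{lem:blowup}(b) and polarization. Together with \eqref{eq:tracelimit} this yields
\begin{equation}\label{eq:twolimits}
\frac{\ell(b_{\eta_r})}{r^n\kappa_r}\to\int\varphi\sum_{i,j}s_{ij}\nabla v_i\cdot\nabla v_j,\qquad
\frac{\ell(\pi_{\eta_r})}{r^n\kappa_r}\to Q(\varphi),
\end{equation}
with $Q$ as in Proposition \ref{prop:model}. By hypothesis $\ell(b_{\eta_r})=0$. Hence $\sum s_{ij}\nabla v_i\cdot\nabla v_j=0$, and that proposition applies.

\emph{Step 3: removing the first-order response.} Choose a subspace $\Phi\subset C_c^\infty(B_1)$ of dimension $N+d(d+1)/2$ on which $Q$ is negative definite. Pointwise convergence of quadratic forms on $\Phi$ is uniform on its unit sphere. So for small $r$ in the subsequence,
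\begin{equation}\label{eq:gain}
\ell(\pi_{\eta_r})\le-c\,r^n\kappa_r\|\varphi\|_{L^\infty}^2\qquad(\varphi\in\Phi).
\end{equation}
Let $\Phi_r$ consist of those $\varphi\in\Phi$ for which $b_{\eta_r}$ vanishes on $W\times W$. These are $d(d+1)/2$ linear conditions, so $\dim\Phi_r\ge N$. For $\varphi\in\Phi_r$, \eqref{eq:bscaled} and \eqref{eq:jet1} give
\[
\|b_{\eta_r}\|\le Cr^n\|E_r\|\,\|E_r(1-P)\|\,\|\varphi\|_{L^\infty}\le Cr^{n/2+\beta'}\|\varphi\|_{L^\infty}.
\]
Since $r^{2\beta'}=o(\kappa_r)$, the term $A\|b_{\eta_r}\|^2$ is absorbed by \eqref{eq:gain} for small $r$. The required strict inequality thus holds for all nonzero $\varphi\in\Phi_r$. In particular $\varphi\mapsto\eta_r$ is injective on $\Phi_r$, and any $N$-dimensional subspace of its image has the stated properties.
\end{proof}

\section{Local minimizers and reconstructing the conductivity}\label{sec:minimizers}

\subsection{The continuous problem}
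We say that $\sigma$ is a \emph{local minimizer} if there is a nonempty open set $U\subset\Omega_0$ such that, for every $\eta\in C_c^\infty(U)$, the function $t\mapsto J_y(e^{t\eta}\sigma)$ has a local minimum at $t=0$. This is weaker than local minimality in $L^\infty$, or in any H\"older or Sobolev space of conductivities.

\begin{theorem}[No spurious local minima]\label{thm:main}
Consider either electrode model, any measurement $M$ and any $y\in\HH_0$. Let $\sigma$ be admissible and critical on a set $U\subset\Omega_0$ of positive measure.

If $M\ND_\sigma\ne y$, then $J_y''(\sigma)$ is negative definite on spaces of arbitrarily large dimension, consisting of bounded functions that vanish outside $U$. For open $U$ these spaces can be taken in $C_c^\infty(U)$.

In particular, every admissible local minimizer satisfies $M\ND_\sigma=y$.
\end{theorem}
\begin{proof}
By \eqref{eq:Szero}, the operator $S$ in \eqref{eq:S} is nonzero. If $\eta$ vanishes outside $U$, then $\ell(b_\eta)=\ell(b_{\eta^2})=0$ by criticality. So \eqref{eq:derivatives} gives
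\[
J_y''(\sigma)[\eta]\le2\ell(\pi_\eta)+\|M\|^2\|b_\eta\|^2 ,
\]
and Proposition \ref{prop:negative} applies. A local minimizer is critical on an open set and has a nonnegative Hessian there, which proves the last assertion.
\end{proof}

Every uniqueness theorem for admissible conductivities now becomes a statement about local minimizers. We list three; the second is the setting of \cite{HSS}.

\begin{corollary}\label{cor:unique}
In the continuum model let $M$ be injective, and consider one of the following classes of scalar conductivities:
\begin{enumerate}[\rm(i)]
\item $n=2$, $\Omega$ is simply connected, $\Gamma=\bndry$, and $\sigma$ is bounded and measurable;
\item $\Omega$ is the unit disk, $\Gamma$ is any arc, and $\sigma$ is bounded, measurable and equal to $1$ near $\bndry$;
\item $n\ge3$, $\Gamma=\bndry$, and $\sigma$ is Lipschitz in $\overline\Omega$.
\end{enumerate}
If $\sigma_*$ belongs to the class and $y=M\ND_{\sigma_*}$, then $\sigma_*$ is the only local minimizer of $J_y$ in the class.
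\end{corollary}
\begin{proof}
A local minimizer $\sigma$ has $\ND_\sigma=\ND_{\sigma_*}$ by Theorem \ref{thm:main}. The ND map determines the conductivity in these classes, by \cite{AP}, \cite{HPS} and \cite{CR} respectively.
\end{proof}

Pointwise constraints can create only minimizers that saturate them.

\begin{corollary}\label{cor:box}
Let $0<\alpha_1<\alpha_2$. Suppose that an admissible $\sigma$ minimizes $J_y$ locally, in the $L^\infty$ norm, among scalar conductivities with values in $[\alpha_1,\alpha_2]$. Then either $M\ND_\sigma=y$, or $\sigma\in\{\alpha_1,\alpha_2\}$ almost everywhere in $\Omega_0$.
\end{corollary}
\begin{proof}
If the second alternative fails, then $U=\Omega_0\cap\{\alpha_1+\varepsilon\le\sigma\le\alpha_2-\varepsilon\}$ has positive measure for some $\varepsilon>0$. All small bounded variations on $U$ respect the constraints, so Theorem \ref{thm:main} applies.
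\end{proof}

The quadratic form of the misfit is not essential.

\begin{corollary}\label{cor:convex}
Let $\Psi$ be a convex $C^2$ function on an open convex subset of $\mathcal B$ containing all ND maps. Suppose that its derivative at each point has the form \eqref{eq:S}. Then every admissible local minimizer of $\sigma\mapsto\Psi(\ND_\sigma)$ is a global minimizer.
\end{corollary}
\begin{proof}
Put $\ell=\Psi'(\ND_\sigma)$. By \eqref{eq:expansion}, formulas \eqref{eq:derivatives} hold with $\|Mb_\eta\|^2$ replaced by $\Psi''(\ND_\sigma)(b_\eta,b_\eta)\le C\|b_\eta\|^2$. Proposition \ref{prop:negative} forces $\ell=0$, and convexity finishes the proof.
\end{proof}

An example is the Kohn--Vogelius functional \cite{KV} in the continuum model with $\Gamma=\bndry$. For square-summable sequences of currents $f_i$ and measured voltages $\phi_i$, it is given on the coercive forms by
\[
\Psi(b)=\sum_i\big(b(f_i,f_i)+b^{-1}(\phi_i,\phi_i)-2f_i(\phi_i)\big).
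\]

\subsection{Discretization, regularization and noise}\label{sec:discrete}
Fix $\lambda\ge1$ and a nonempty open set $U\subset\Omega_0$. For $n=2$ let $\KK$ be the set of \emph{all} conductivities with $\lambda^{-1}I\le\sigma\le\lambda I$. For $n\ge3$ we require in addition a fixed bound on the Lipschitz constant in $\Omega_0$.

We use three standard facts about $H$-convergence, which is convergence in the sense of homogenization; see \cite{MT} or \cite[Chapter 1]{Allaire}.
\begin{itemize}
\item The symmetric conductivities with bound $\lambda$ form a compact metrizable space.
\item On an open set where the sequence converges almost everywhere, its $H$-limit is the pointwise limit.
\item Let $\sigma_k$ $H$-converge to $\sigma$ and let $w_k\rightharpoonup w$ in $H^1(\Omega)$. If $\nabla\cdot\sigma_k\nabla w_k$ is precompact in $H^{-1}_{\rm loc}$, then $\sigma_k\nabla w_k\rightharpoonup\sigma\nabla w$ in $L^2(\Omega)$.
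\end{itemize}
The first two facts and the Arzel\`a--Ascoli theorem show that $\KK$ is compact. Its elements are admissible.

\begin{proposition}[A finite set of test directions]\label{prop:uniform}
For every $y\in\HH_0$ and $\varepsilon>0$ there are $\delta>0$ and a finite set $\mathcal D\subset C_c^\infty(U)$ with the following property. If $\sigma\in\KK$ and $J_y(\sigma)\ge\varepsilon$, then some $\eta\in\mathcal D$ satisfies
\[
|J_y'(\sigma)\eta|>\delta\qquad\text{or}\qquad J_y''(\sigma)[\eta]<-\delta .
\]
\end{proposition}
\begin{proof}
Let $\eta\in C_c^\infty(U)$, and let $\sigma_k\in\KK$ $H$-converge to $\sigma$. The potentials $w_k$ of a fixed current for the conductivities $e^\eta\sigma_k$ are bounded in $V$, and
\[
\nabla\cdot\sigma_k\nabla w_k=-\sigma_k\nabla w_k\cdot\nabla\eta
\]
is bounded in $L^2$. By the third fact above, every weak limit point of $(w_k)$ is the potential for $e^\eta\sigma$. Hence $\ND_{e^\eta\sigma_k}\to\ND_{e^\eta\sigma}$ boundedly and pointwise. By Definition \ref{def:M}, the function $\sigma\mapsto J_y(e^{t\eta}\sigma)$ is therefore continuous on $\KK$ for each $t$.

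The remainder in \eqref{eq:expansion} is uniform on $\KK$. So $J_y'(\sigma)\eta$ and $J_y''(\sigma)[\eta]$ are uniform limits of difference quotients, and are continuous on $\KK$ as well. By Theorem \ref{thm:main}, the open sets
\[
\{\sigma:\ |J_y'(\sigma)\eta|>\delta\}\cup\{\sigma:\ J_y''(\sigma)[\eta]<-\delta\},\qquad\eta\in C_c^\infty(U),\ \delta>0,
\]
cover the compact set $\{\sigma\in\KK: J_y(\sigma)\ge\varepsilon\}$. Take a finite subcover and the smallest of its $\delta$'s.
\end{proof}

We now parametrize scalar conductivities as $\sigma=e^\gamma$, with $\gamma$ in linear spaces $V_k\subset L^\infty(\Omega)$. Let $\PP_k$ be a nonnegative quadratic form on $V_k$, the penalty. We make the consistency assumption
\begin{equation}\label{eq:consistent}
\begin{gathered}
\text{for each }\eta\in C_c^\infty(U)\text{ there are }\eta_k\in V_k\text{ with}\\
\|\eta_k-\eta\|_{L^\infty}\to0\quad\text{and}\quad\PP_k(\eta_k)\to0 .
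\end{gathered}
\end{equation}
It holds for pixels with $\PP_k=0$, as the mesh size tends to zero. It also holds for linear finite elements on refining shape-regular meshes with $\PP_k=\alpha_k\|\cdot\|_{H^1}^2$ and $\alpha_k\to0$.

\begin{theorem}[Convergence of local minimizers]\label{thm:discrete}
Assume \eqref{eq:consistent}, and let $y_k\to y$ in $\HH$ with $y\in\HH_0$. Let $\gamma_k\in V_k$ be a point where
\[
\gamma\mapsto\tfrac12\|M\ND_{e^\gamma}-y_k\|^2+\PP_k(\gamma)
\]
has zero first derivative and nonnegative second derivative on $V_k$, for instance a local minimizer. If $\sigma_k=e^{\gamma_k}\in\KK$ for all $k$, then
\[
M\ND_{\sigma_k}\to y ,
\]
and every $H$-limit point $\sigma$ of $(\sigma_k)$ satisfies $M\ND_\sigma=y$.
\end{theorem}
\begin{proof}
Formulas \eqref{eq:derivatives} are valid for any data in $\HH$. Write $\PP_k(\cdot,\cdot)$ for the bilinear form of $\PP_k$. For all $\zeta\in V_k$,
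\begin{equation}\label{eq:optimality}
J_{y_k}'(\sigma_k)\zeta+2\PP_k(\gamma_k,\zeta)=0,\qquad J_{y_k}''(\sigma_k)[\zeta]+2\PP_k(\zeta)\ge0 .
\end{equation}
Since $\|\gamma_k\|_{L^\infty}\le\log\lambda$, the choice $\zeta=\gamma_k$ shows that $\PP_k(\gamma_k)$ is bounded.

Let $\eta\in C_c^\infty(U)$ and take $\eta_k$ from \eqref{eq:consistent}. By the Cauchy--Schwarz inequality, $\PP_k(\gamma_k,\eta_k)\to0$. The expressions \eqref{eq:derivatives} are locally Lipschitz in $(y,\eta)\in\HH\times L^\infty$, uniformly on $\KK$. Thus \eqref{eq:optimality} with $\zeta=\eta_k$ gives
\[
J_y'(\sigma_k)\eta\to0,\qquad\liminf_k J_y''(\sigma_k)[\eta]\ge0 .
\]
Given $\varepsilon>0$, apply this to the finitely many $\eta\in\mathcal D$ from Proposition \ref{prop:uniform}. It follows that $J_y(\sigma_k)<\varepsilon$ for all large $k$. The last assertion holds because $J_y$ is continuous on $\KK$.
\end{proof}

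For $n=2$ the hypothesis $\sigma_k\in\KK$ is just the bound in \eqref{eq:intro2}. In case (i) of Corollary \ref{cor:unique}, every $H$-limit point equals $\sigma_*$ up to a quasiconformal change of variables fixing $\bndry$, by \cite[Theorem 1]{ALP}. Every $L^1$ limit point is scalar and so equals $\sigma_*$. In case (iii), a uniform Lipschitz bound in $\Omega$ gives $\sigma_k\to\sigma_*$ uniformly.

\section{Two examples}\label{sec:examples}
In this section $\Omega$ is the unit disk and $\Gamma=\bndry$, and we use the continuum model.

\subsection{A critical point that is not a minimizer}
Take the currents $f_1=\cos\theta$ and $f_2=\sin\theta$, and let $Mb$ be the $2\times2$ matrix $(b(f_i,f_j))$ with the Frobenius norm. The constant conductivity $\operatorname{diag}(\alpha_1,\alpha_2)$ has potentials $x_i/\alpha_i$, so its data are $\operatorname{diag}(\pi/\alpha_1,\pi/\alpha_2)$. Fine layers of two scalar materials $H$-converge to such a matrix with $\alpha_1\ne\alpha_2$. Hence there is a scalar $\sigma_*$ for which $y=M\ND_{\sigma_*}$ is not a multiple of the identity. Multiplying $\sigma_*$ by a constant, we arrange that $\tr y=2\pi$.

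At $\sigma\equiv1$ the residual $\pi I-y$ is nonzero and traceless, and $Mb_\eta=(\int\eta)\,I$. So $J_y'(1)=0$ although $J_y(1)>0$. Gradient descent and the Gauss--Newton method, started from this usual initial guess, do not move. The second-order condition in \eqref{eq:intro} is therefore necessary.

\subsection{A residual that laminates do not detect}
Let $\sigma\equiv1$ and $H(z)=\operatorname{Re}(z_1+iz_2)^4$. The function $H(x-x')$ is a finite symmetric sum of products of harmonic polynomials in $x$ and in $x'$. It therefore defines a nonzero operator $S$ of finite rank, whose kernel in Proposition \ref{prop:model} is
\[
K(x,x')=-D^2H(x-x').
\]
This kernel vanishes on the diagonal. Hence $\ell$ annihilates the first variation of $\ND_\sigma$ even for matrix-valued perturbations, and the classical laminate test gives no information. Here $m=2$, and the symbol \eqref{eq:symbol} is a nonzero multiple of $|\xi|^{-2}\cos(4\arg\xi)$. Descent directions are wave packets oscillating in one of the four sectors where the symbol is negative.

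\section{Conclusions}\label{sec:conclusion}
We have studied least-squares fitting in electrical impedance tomography with data on an arbitrary open part of the boundary. Theorem \ref{thm:main} shows that, among admissible conductivities, the only local minimizers are the exact fits. Every other critical point is a saddle, and can be left by a smooth perturbation supported in any prescribed open subset of $\Omega_0$. Theorem \ref{thm:discrete} transfers this to discretized and regularized problems. In two dimensions, a sequence of local minimizers can keep a residual bounded away from zero only if its contrast blows up.

These results have three limitations. First, they give no rate: the negative curvature may be very small, and a fixed coarse mesh may miss it. Second, the bound on the contrast is a hypothesis. It can be checked on computed conductivities, but we do not prove that an algorithm maintains it. Third, for $n\ge3$ the proof needs unique continuation, and we do not know whether Theorem \ref{thm:main} holds there for all bounded measurable conductivities.

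For computations, the proof suggests using the part of the Hessian that the Gauss--Newton method discards. At a spurious critical point this part contains directions of descent, and \eqref{eq:symbol} describes their orientation.

\begin{thebibliography}{99}
\bibitem{APP} G.~S. Alberti, R.~Petit, C.~Poon, et al., \emph{On the non-convexity issue in the radial Calder\'on problem}, preprint, 2025.
\bibitem{AS} G.~S. Alberti and M.~Santacesaria, \emph{Infinite-dimensional inverse problems with finite measurements}, Arch. Ration. Mech. Anal., 243 (2022), pp.~1--31.
\bibitem{Alessandrini} G.~Alessandrini, \emph{Strong unique continuation for general elliptic equations in 2D}, J. Math. Anal. Appl., 386 (2012), pp.~669--676.
\bibitem{Allaire} G.~Allaire, \emph{Shape Optimization by the Homogenization Method}, Springer, 2002.
\bibitem{ALP} K.~Astala, M.~Lassas, and L.~P\"aiv\"arinta, \emph{Calder\'on's inverse problem for anisotropic conductivity in the plane}, Comm. Partial Differential Equations, 30 (2005), pp.~207--224.
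\bibitem{AP} K.~Astala and L.~P\"aiv\"arinta, \emph{Calder\'on's inverse conductivity problem in the plane}, Ann. of Math., 163 (2006), pp.~265--299.
\bibitem{Calderon} A.~P. Calder\'on, \emph{On an inverse boundary value problem}, in Seminar on Numerical Analysis and its Applications to Continuum Physics, Rio de Janeiro, 1980, pp.~65--73.
\bibitem{CR} P.~Caro and K.~M. Rogers, \emph{Global uniqueness for the Calder\'on problem with Lipschitz conductivities}, Forum Math. Pi, 4 (2016), e2.
\bibitem{CHS} L.~Chesnel, N.~Hyv\"onen, and S.~Staboulis, \emph{Construction of indistinguishable conductivity perturbations for the point electrode model in electrical impedance tomography}, SIAM J. Appl. Math., 75 (2015), pp.~2093--2109.
\bibitem{GL} N.~Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J., 35 (1986), pp.~245--268.
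\bibitem{Harrach} B.~Harrach, \emph{The Calder\'on problem with finitely many unknowns is equivalent to convex semidefinite optimization}, SIAM J. Math. Anal., 55 (2023), pp.~5666--5684.
\bibitem{HSS} A.~Hauptmann, M.~Santacesaria, and S.~Siltanen, \emph{Direct inversion from partial-boundary data in electrical impedance tomography}, Inverse Problems, 33 (2017), 025009; arXiv:1605.01309.
\bibitem{HPS} N.~Hyv\"onen, P.~Piiroinen, and O.~Seiskari, \emph{Point measurements for a Neumann-to-Dirichlet map and the Calder\'on problem in the plane}, SIAM J. Math. Anal., 44 (2012), pp.~3526--3536.
\bibitem{IUY} O.~Imanuvilov, G.~Uhlmann, and M.~Yamamoto, \emph{The Calder\'on problem with partial data in two dimensions}, J. Amer. Math. Soc., 23 (2010), pp.~655--691.
\bibitem{Kindermann} S.~Kindermann, \emph{On the tangential cone condition for electrical impedance tomography}, Electron. Trans. Numer. Anal., 57 (2022), pp.~17--34.
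\bibitem{KLZ} M.~V. Klibanov, J.~Li, and W.~Zhang, \emph{Convexification of electrical impedance tomography with restricted Dirichlet-to-Neumann map data}, Inverse Problems, 35 (2019), 035005.
\bibitem{KLMS} K.~Knudsen, M.~Lassas, J.~L. Mueller, and S.~Siltanen, \emph{Regularized D-bar method for the inverse conductivity problem}, Inverse Probl. Imaging, 3 (2009), pp.~599--624.
\bibitem{KV} R.~V. Kohn and M.~Vogelius, \emph{Relaxation of a variational method for impedance computed tomography}, Comm. Pure Appl. Math., 40 (1987), pp.~745--777.
\bibitem{LR} A.~Lechleiter and A.~Rieder, \emph{Newton regularizations for impedance tomography: convergence by local injectivity}, Inverse Problems, 24 (2008), 065009.
\bibitem{Lurie} K.~A. Lurie, \emph{Applied Optimal Control Theory of Distributed Systems}, Plenum Press, 1993.
\bibitem{MT} F.~Murat and L.~Tartar, \emph{$H$-convergence} and \emph{Calculus of variations and homogenization}, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997.
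\bibitem{OA1} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, September 2026.
\bibitem{OA2} OpenAI, \emph{Nonuniqueness for bounded measurable scalar conductivities in three dimensions}, preprint, September 2026.
\bibitem{Simon} L.~Simon, \emph{Isolated singularities of extrema of geometric variational problems}, in Harmonic Mappings and Minimal Immersions, Lecture Notes in Math. 1161, Springer, 1985, pp.~206--277.
\bibitem{SCI} E.~Somersalo, M.~Cheney, and D.~Isaacson, \emph{Existence and uniqueness for electrode models for electric current computed tomography}, SIAM J. Appl. Math., 52 (1992), pp.~1023--1040.
\bibitem{SU} J.~Sylvester and G.~Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math., 125 (1987), pp.~153--169.
\end{thebibliography}
\end{document}
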